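\documentclass{amsart}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\GL}{GL}

\begin{document}
\title[The additive Deligne--Simpson problem]{A short solution of the additive Deligne--Simpson problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Crawley-Boevey found a criterion, in terms of roots, for given conjugacy classes of matrices to contain an irreducible tuple with sum zero. We give a short proof of his theorem, valid in every characteristic. It uses neither Kac's theorem nor the known classification of simple modules for deformed preprojective algebras. The ingredients are a dimension count, the signature of the quadratic form of a star, and the existence of an eigenvector.
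\end{abstract}
\maketitle

\section{Introduction}
Let $K$ be an algebraically closed field and let $C_1,\dots,C_k$ be conjugacy classes of $n\times n$ matrices over $K$, with $n\ge1$. The additive Deligne--Simpson problem asks when the equation
\begin{equation}\label{e:sum}
A_1+\dots+A_k=0,\qquad A_i\in C_i,
\end{equation}
has an \emph{irreducible} solution, that is, one whose only common invariant subspaces are $0$ and $K^n$. Kostov \cite{Kostov} answered this for generic eigenvalues, and Crawley-Boevey \cite{CBds} in general. Our purpose is to give a simpler proof of the general result.

To state it, fix for each $i$ a polynomial $\prod_{j=1}^{d_i}(t-\xi_{i,j})$, with $d_i\ge2$, which annihilates the matrices $A\in C_i$. Repeated roots are allowed. Let $r_{i,j}$ be the rank of $(A-\xi_{i,1})\cdots(A-\xi_{i,j})$. By the Jordan normal form these data determine $C_i$.

Let $Q$ be the star-shaped quiver with centre $0$ and arms
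\[
0\xleftarrow{\ a_{i,1}\ }[i,1]\xleftarrow{\ a_{i,2}\ }[i,2]\longleftarrow\cdots\xleftarrow{\ a_{i,d_i-1}\ }[i,d_i-1]
\qquad(1\le i\le k).
\]
Write $I$ for its vertex set, and put $[i,0]=0$. The lattice $\Z^I$, with basis $(\epsilon_v)$, carries the symmetric form with $(\epsilon_v,\epsilon_v)=2$, with $(\epsilon_v,\epsilon_w)=-1$ for adjacent vertices, and with $(\epsilon_v,\epsilon_w)=0$ otherwise. Set
\[
s_v(\alpha)=\alpha-(\alpha,\epsilon_v)\epsilon_v,\qquad p(\alpha)=1-\tfrac12(\alpha,\alpha).
\]
Vectors are ordered componentwise, so $\alpha>0$ means $0\ne\alpha\in\N^I$. The \emph{fundamental region} $F$ is the set of $\alpha>0$ with connected support and with $(\alpha,\epsilon_v)\le0$ for all $v$. Applying products of the $s_v$ to the basis vectors gives the \emph{real roots}, and applying them to $\pm F$ gives the \emph{imaginary roots}. Thus $p$ is zero on real roots and positive on imaginary ones. Recall that $s_v$ permutes the positive roots other than $\epsilon_v$; see \cite[Chapters 3 and 5]{Kacbook}.

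For $\lambda\in K^I$, let $R_\lambda^+$ consist of the positive roots $\alpha$ for which $\lambda\cdot\alpha=\sum_v\lambda_v\alpha_v$ is zero. Let $\Sigma_\lambda$ consist of those $\alpha\in R_\lambda^+$ such that
\begin{equation}\label{e:p}
p(\alpha)>p(\beta^{(1)})+\dots+p(\beta^{(s)})
\end{equation}
whenever $\alpha=\beta^{(1)}+\dots+\beta^{(s)}$ with $s\ge2$ and all $\beta^{(t)}\in R_\lambda^+$.

\begin{theorem}[Crawley-Boevey]\label{t:main}
Put $\alpha_0=n$, $\alpha_{[i,j]}=r_{i,j}$, $\lambda_0=-\sum_i\xi_{i,1}$ and $\lambda_{[i,j]}=\xi_{i,j}-\xi_{i,j+1}$. Equation \eqref{e:sum} has an irreducible solution if and only if $\alpha\in\Sigma_\lambda$. Suppose this holds. If $\alpha$ is real, then all solutions of \eqref{e:sum} are conjugate. If $\alpha$ is imaginary, then the irreducible solutions form infinitely many conjugacy classes.
\end{theorem}

The proof in \cite{CBds} is a reduction to \cite[Theorem 1.2]{CBmm}, where the real work lies. There, sufficiency rests on Kac's theorem, including its count of parameters for indecomposable representations. Necessity rests on a classification of exceptional vectors \cite[\S8]{CBmm}, followed by separate arguments for three types. Crawley-Boevey and Hubery \cite{CBHu} simplified this last step: they use universal localization to reduce it to pairs of matrices with commutator of rank at most one and, in positive characteristic, to the Weyl algebra. Together these papers give the simplest earlier proof that we know. The descriptions of $\Sigma_\lambda$ in \cite{LB}, and the recent short treatment of the multiplicative problem in \cite{Hen}, both depend on \cite{CBmm}.

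We keep the passage to quivers and the use of reflections, and replace the three difficult steps.
\begin{itemize}
\item Kac's theorem is replaced by a dimension count in which one composition factor is removed at a time. This is a lighter version of the count in \cite[\S\S5--6]{CBnorm}.
\item The classification is replaced by one inequality, which comes from the positivity of the form on the hyperplane $\alpha_0=0$. The model is the use of the Hodge index theorem for linear systems on K3 surfaces, as in \cite{SD}.
\item All exceptional vectors, in all characteristics, are excluded by one eigenvector argument, with no localization. It adapts the usual proof of the rank one commutator theorem of Laffey and Guralnick \cite{Laffey,Gur}. A related use of traces occurs in \cite[\S6]{CBHu}.
\end{itemize}
Besides basic facts on root systems and on dimensions of varieties, we quote only the textbook description of the representations of an extended Dynkin quiver, which the earlier proofs also need. Unlike \cite{CBmm}, we treat only star-shaped quivers, which is all that Theorem~\ref{t:main} involves.

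Section~\ref{s:pre} contains the linear algebra. In Section~\ref{s:proof} we deduce the theorem from two propositions. The first is proved in Section~\ref{s:count}, and the second in Sections~\ref{s:fund} and~\ref{s:affine}.

\section{Deformed preprojective algebras}\label{s:pre}
Let $\overline Q$ be $Q$ together with an opposite arrow $a^*$ for each arrow $a$, and let $\lambda\in K^I$. A \emph{module} for the deformed preprojective algebra $\Pi^\lambda$ of \cite{CBH} is a representation $X$ of $\overline Q$, always finite-dimensional here, such that
\begin{equation}\label{e:rel}
\sum_{a\in Q}(X_aX_{a^*}-X_{a^*}X_a)=\lambda .
\end{equation}
Both sides are operators on $\bigoplus_vX_v$, with $\lambda$ acting on $X_v$ as $\lambda_v$. Taking traces shows that the dimension vector $\alpha$ of a module satisfies $\lambda\cdot\alpha=0$. We shall prove the following for all $\lambda\in K^I$ and all $\alpha>0$.

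\begin{theorem}\label{t:simple}
A simple $\Pi^\lambda$-module of dimension $\alpha$ exists if and only if $\alpha\in\Sigma_\lambda$. In that case all modules of dimension $\alpha$ are isomorphic if $\alpha$ is real, and there are infinitely many non-isomorphic simple ones if $\alpha$ is imaginary.
\end{theorem}

The tools in the rest of this section are known; see \cite[\S3]{CBmm}, \cite{CBex} and \cite[\S5]{CBH}. We include their proofs. For $I$-graded spaces $U,V$ put $H^0(U,V)=\bigoplus_v\Hom(U_v,V_v)$ and
\[
H^+(U,V)=\bigoplus_{a:v\to w}\Hom(U_v,V_w),\qquad
H^-(U,V)=\bigoplus_{a:v\to w}\Hom(U_w,V_v),
\]
with $a$ running through $Q$. Writing $D$ for the dual space, the trace pairing gives $DH^0(U,V)=H^0(V,U)$ and $DH^\pm(U,V)=H^\mp(V,U)$.

Let $\Rep(Q,\alpha)$ be the space of representations of $Q$ on $K^\alpha=\bigoplus_vK^{\alpha_v}$, and let $Z(\alpha)$ be the variety of $\Pi^\lambda$-module structures on $K^\alpha$. In both, the isomorphism classes are the orbits of $\GL(\alpha)=\prod_v\GL(\alpha_v)$. The number $\rho(\alpha)=\dim\Rep(Q,\alpha)$ satisfies
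\begin{equation}\label{e:rho}
\rho(\alpha)=\alpha\cdot\alpha-1+p(\alpha),\qquad
\rho(\beta+\gamma)=\rho(\beta)+\rho(\gamma)+2\beta\cdot\gamma-(\beta,\gamma).
\end{equation}

\subsection*{Lifts}
For representations $x,x'$ of $Q$, the map $H^0(x,x')\to H^+(x,x')$ sending $f$ to $(fx_a-x'_af)_a$ has kernel $\Hom(x,x')$ and cokernel $\Ext^1(x,x')$. Its transpose is
\[
\Phi:H^-(x',x)\to H^0(x',x),\qquad \Phi(z)=\sum_a(x_az_a-z_ax'_a).
\]
Hence
\begin{equation}\label{e:Phi}
\Ker\Phi=D\Ext^1(x,x'),\qquad \Ima\Phi=\Hom(x,x')^\perp .
\end{equation}
The maps $\Phi$ commute with composition by homomorphisms on either side, and the first identification is natural in $x$ and $x'$.

A module is a pair $(x,y)$ with $y\in H^-(x,x)$ and $\Phi(y)=\lambda$. We call $y$ a \emph{lift} of $x$. For $x\in\Rep(Q,\alpha)$, equation \eqref{e:Phi} has two consequences.
\begin{itemize}
\item[(L1)] The lifts of $x$, if there are any, form an affine space of dimension $\dim\Ext^1(x,x)=\rho(\alpha)-\dim\GL(\alpha)x$.
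\item[(L2)] If $x$ is indecomposable and $\lambda\cdot\alpha=0$, then $\tr(\lambda f)=0$ for all $f\in\End(x)$, because $f$ is a scalar plus a nilpotent. Therefore $x$ has a lift.
\end{itemize}

\subsection*{Extensions}
Let $X,Y$ be $\Pi^\lambda$-modules of dimensions $\beta,\gamma$, and write $\hom$ for $\dim\Hom$. Let $E(X,Y)$ be the space of $c\in H^+(X,Y)\oplus H^-(X,Y)$ for which the matrices
$\left(\begin{smallmatrix}Y_b&c_b\\0&X_b\end{smallmatrix}\right)$, $b\in\overline Q$, define a module. It is the kernel of the map
\[
c\mapsto\sum_{a\in Q}(Y_ac_{a^*}+c_aX_{a^*}-Y_{a^*}c_a-c_{a^*}X_a)\in H^0(X,Y).
\]
The source has dimension $2\beta\cdot\gamma-(\beta,\gamma)$ and the target has dimension $\beta\cdot\gamma$. An element $g\in H^0(Y,X)$ is orthogonal to the image exactly when $gY_b=X_bg$ for all $b\in\overline Q$. Thus
\begin{equation}\label{e:E}
\dim E(X,Y)=\beta\cdot\gamma-(\beta,\gamma)+\hom(Y,X).
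\end{equation}
The split extensions are given by $c_b=Y_bf-fX_b$ with $f\in H^0(X,Y)$. They form a subspace of dimension $\beta\cdot\gamma-\hom(X,Y)$, so
\begin{equation}\label{e:ext}
\dim\Ext^1_{\Pi^\lambda}(X,Y)=\hom(X,Y)+\hom(Y,X)-(\beta,\gamma).
\end{equation}

The left side of \eqref{e:rel} has trace zero, so it maps a space of dimension $2\rho(\alpha)$ to one of dimension $\alpha\cdot\alpha-1$. Consequently
\begin{equation}\label{e:lower}
\text{every irreducible component of $Z(\alpha)$ has dimension at least $\rho(\alpha)+p(\alpha)$.}
\end{equation}
The simple modules form an open subset $Z^s(\alpha)$, since Grassmannians are projective. Its tangent space at $X$ lies in $E(X,X)$, and $\hom(X,X)=1$. So if $Z^s(\alpha)$ is nonempty, \eqref{e:E} and \eqref{e:lower} give
\begin{equation}\label{e:simples}
\dim Z^s(\alpha)=\rho(\alpha)+p(\alpha)=(\alpha\cdot\alpha-1)+2p(\alpha).
\end{equation}
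Each orbit in $Z^s(\alpha)$ has dimension $\alpha\cdot\alpha-1$.

\subsection*{Reflections}
Given a vertex $v$, define $\lambda'$ by $\lambda'\cdot\beta=\lambda\cdot s_v(\beta)$. Thus $\lambda'_v=-\lambda_v$, $\lambda'_w=\lambda_w+\lambda_v$ for neighbours $w$ of $v$, and the other components are unchanged.

\begin{lemma}\label{l:reflect}
If $\lambda_v\ne0$, there is an equivalence from $\Pi^\lambda$-modules to $\Pi^{\lambda'}$-modules which acts as $s_v$ on dimension vectors. Moreover $s_v(\Sigma_\lambda)=\Sigma_{\lambda'}$.
\end{lemma}

\begin{proof}
Given $X$, let $V$ be the direct sum of the $X_w$ over the neighbours $w$ of $v$. Define $\phi:V\to X_v$ and $\psi:X_v\to V$ to have components $X_a$ and $X_{a^*}$ for an arrow $a:w\to v$ of $Q$, and $X_{a^*}$ and $-X_a$ for an arrow $a:v\to w$. The relation at $v$ is $\phi\psi=\lambda_v$, so $V=\Ima\psi\oplus\Ker\phi$. The edge joining $v$ and $w$ contributes the $w$-th diagonal block of $-\psi\phi$ to the relation at $w$.

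Replace $X_v$ by $\Ker\phi$, replace $\psi$ by the inclusion $\psi'$, and replace $\phi$ by $\phi'=\psi\phi-\lambda_v$. Then $\phi'\psi'=-\lambda_v$ and $-\psi'\phi'=-\psi\phi+\lambda_v$. This gives a $\Pi^{\lambda'}$-module with the reflected dimension vector. The construction is functorial, and repeating it returns $X$, since $\Ker\phi'=\Ima\psi\cong X_v$.

Finally, $\epsilon_v$ lies in neither $R_\lambda^+$ nor $R_{\lambda'}^+$. So $s_v$ is a bijection between these sets, and it preserves sums and $p$.
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:proof}
We first prove Theorem~\ref{t:simple}, using two propositions which are established in the later sections.

\begin{proposition}\label{p:count}
Let $\alpha=\beta^{(1)}+\dots+\beta^{(s)}$. The modules whose composition factors have dimensions $\beta^{(1)},\dots,\beta^{(s)}$, in some order, form a constructible subset of $Z(\alpha)$ of dimension at most $\rho(\alpha)+\sum_tp(\beta^{(t)})$.
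\end{proposition}

\begin{proposition}\label{p:fund}
Let $\alpha\in F$ and $\lambda\cdot\alpha=0$.
\begin{itemize}
\item[(i)] There is a $\Pi^\lambda$-module of dimension $\alpha$.
\item[(ii)] If there is a simple one, then $(\beta,\alpha-\beta)\le-2$ whenever $0<\beta<\alpha$ and $\lambda\cdot\beta=0$.
\end{itemize}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{t:simple}]
We prove the equivalence for all $\lambda$ at once, by induction on $\sum_v\alpha_v$. We may assume that $\lambda\cdot\alpha=0$ and that $\alpha$ has connected support, since otherwise both conditions fail.

Suppose first that $(\alpha,\epsilon_v)>0$ for some $v$. If $\lambda_v\neq0$, use Lemma~\ref{l:reflect}: either $s_v(\alpha)$ has a negative component and both conditions fail, or $0<s_v(\alpha)<\alpha$ and induction applies. If $\lambda_v=0$, there is a one-dimensional module $S_v$ at $v$, and both conditions hold for $\alpha=\epsilon_v$. For $\alpha\ne\epsilon_v$ both fail. Indeed, by \eqref{e:ext} any module of dimension $\alpha$ has a nonzero map to or from $S_v$, so is not simple. And if $\alpha\in R_\lambda^+$, then $\alpha=s_v(\alpha)+\epsilon_v+\dots+\epsilon_v$ violates \eqref{e:p}.

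There remains the case $\alpha\in F$. Suppose $\alpha\in\Sigma_\lambda$. By induction, the composition factors of a non-simple module of dimension $\alpha$ have dimensions in $R_\lambda^+$. By Proposition~\ref{p:count} and \eqref{e:p}, such modules form a set of dimension less than $\rho(\alpha)+p(\alpha)$. Since $Z(\alpha)$ is nonempty by Proposition~\ref{p:fund}(i), it contains a simple module by \eqref{e:lower}.

Conversely, suppose there is a simple module of dimension $\alpha$. As $\alpha\in F$, it is a root. For a decomposition of $\alpha$ into $s\ge2$ elements $\beta^{(t)}$ of $R_\lambda^+$, Proposition~\ref{p:fund}(ii) gives
\[
p(\alpha)-\sum_tp(\beta^{(t)})=1-s-\tfrac12\sum_t(\beta^{(t)},\alpha-\beta^{(t)})\ge1 .
\]
Thus $\alpha\in\Sigma_\lambda$. (The relevance of the bound $-2$ was observed in \cite[Theorem 5.6]{CBmm}.)

Now let $S$ be a simple module of any dimension $\alpha$. If $\alpha$ is real, then $(\alpha,\alpha)=2$. By \eqref{e:ext}, every module of dimension $\alpha$ has a nonzero map to or from $S$, and this map is an isomorphism. If $\alpha$ is imaginary, then $p(\alpha)>0$, and $Z^s(\alpha)$ contains infinitely many orbits by \eqref{e:simples}.
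\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
We use the correspondence of \cite[\S3]{CBds}. By convention $X_{[i,d_i]}=0$ and $a_{i,d_i}=a_{i,d_i}^*=0$. Denoting linear maps by the names of their arrows, the relations \eqref{e:rel} read
\begin{equation}\label{e:star}
\begin{gathered}
\sum_i(a_{i,1}a_{i,1}^*+\xi_{i,1})=0,\\
a_{i,j+1}a_{i,j+1}^*+\xi_{i,j+1}=a_{i,j}^*a_{i,j}+\xi_{i,j}\qquad(1\le j<d_i).
\end{gathered}
\end{equation}

Given a solution of \eqref{e:sum}, put $X_0=K^n$ and $X_{[i,j]}=(A_i-\xi_{i,j})X_{[i,j-1]}$. Let $a_{i,j}$ be the inclusion and let $a_{i,j}^*$ be the surjection induced by $A_i-\xi_{i,j}$. Both sides of the second relation are restrictions of $A_i$, so $X$ is a module of dimension $\alpha$. As $A_i=a_{i,1}a_{i,1}^*+\xi_{i,1}$, two solutions are conjugate exactly when their modules are isomorphic.

The same construction extends any common invariant subspace of $K^n$ to a submodule of $X$. In the other direction, if $Y$ is a submodule then $Y_0$ is invariant. Moreover $Y_0=0$ forces $Y=0$, since the $a_{i,j}$ are injective, and $Y_0=K^n$ forces $Y=X$, since the $a_{i,j}^*$ are surjective. So $X$ is simple exactly when the solution is irreducible.

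By Theorem~\ref{t:simple}, it remains to show that every simple module $X$ of dimension $\alpha$ arises from a solution. Put $A_i=a_{i,1}a_{i,1}^*+\xi_{i,1}$, so that $\sum_iA_i=0$. Put $\pi_{i,j}=a_{i,1}\cdots a_{i,j}$, with $\pi_{i,0}=1$. Induction on $j$, using \eqref{e:star}, gives
\[
\pi_{i,j}\,a_{i,j}^*=(A_i-\xi_{i,j})\,\pi_{i,j-1}\qquad(1\le j\le d_i).
\]
Hence the kernels of the $\pi_{i,j}$ form a submodule. It vanishes at $0$, so it is zero. We may therefore regard the $a_{i,j}$ as inclusions of subspaces of $X_0$, and then $a_{i,j}^*$ is a restriction of $A_i-\xi_{i,j}$. The images of the products $(A_i-\xi_{i,1})\cdots(A_i-\xi_{i,j})$, together with $X_0$, form a nonzero submodule, which must be $X$. So these products have ranks $r_{i,j}$ for $1\le j\le d_i$. Thus $A_i\in C_i$, and $X$ is the module attached to $(A_i)$.
\end{proof}

\section{The dimension count}\label{s:count}
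We prove Proposition~\ref{p:count} by induction on $s$. The case $s=1$ is \eqref{e:simples}, so let $s\ge2$. Choose one of the $\beta^{(t)}$, call it $\beta$, and put $\gamma=\alpha-\beta$. Let $Z'\subseteq Z(\gamma)$ be the set of modules whose composition factors have the remaining $s-1$ dimensions. For $m\ge1$, let $W\subseteq Z(\alpha)$ be the constructible set of modules
\[
X=\begin{pmatrix}Y&c\\0&S\end{pmatrix},\qquad Y\in Z',\quad S\in Z^s(\beta),\quad c\in E(S,Y),
\]
such that $\hom(X,S)=m$. The set in the proposition is the union of the finitely many nonempty sets $\GL(\alpha)W$ obtained by varying $\beta$ and $m$. In particular it is constructible.

We claim that
\begin{equation}\label{e:W}
\dim W\le N+\beta\cdot\gamma-(\beta,\gamma)+m-1,\quad\text{where } N=\dim Z'+\rho(\beta)+p(\beta).
\end{equation}
The pairs $(Y,S)$ with $\Hom(Y,S)=0$ form a set of dimension at most $N$. For each of them $\dim E(S,Y)=\beta\cdot\gamma-(\beta,\gamma)$ by \eqref{e:E}, so this part of $W$ obeys the bound.

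If $\Hom(Y,S)\ne0$, then $S$ is a composition factor of $Y$, so for given $Y$ it lies in one of finitely many orbits. By \eqref{e:simples}, these pairs form a set of dimension at most $N-2p(\beta)$. If such a pair comes from $X\in W$, there is an exact sequence
\[
0\to\End(S)\to\Hom(X,S)\to\Hom(Y,S)\to\Ext^1_{\Pi^\lambda}(S,S).
\]
The last term has dimension $2p(\beta)$ by \eqref{e:ext}, so $\hom(Y,S)\le m-1+2p(\beta)$. On applying \eqref{e:E} the two terms $2p(\beta)$ cancel, and \eqref{e:W} follows.

Next consider the action map $\GL(\alpha)\times W\to\GL(\alpha)W$. Its fibre over $X\in W$ is identified with $\{g:g^{-1}X\in W\}$. By the Jordan--H\"older theorem, this contains every $g$ which carries the subspace $K^\gamma\subseteq K^\alpha$ to the kernel of a nonzero map $X\to S$. By Schur's lemma, two such maps have the same kernel only if they are proportional. So the kernels form a family of dimension $m-1$. The stabilizer of $K^\gamma$ has dimension $\alpha\cdot\alpha-\beta\cdot\gamma$, so the fibre has dimension at least $\alpha\cdot\alpha-\beta\cdot\gamma+m-1$. By equivariance this holds for all fibres. Using \eqref{e:W} and \eqref{e:rho}, we obtain
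\begin{align*}
\dim\GL(\alpha)W&\le N+2\beta\cdot\gamma-(\beta,\gamma)\\
&=\rho(\alpha)+p(\beta)+\bigl(\dim Z'-\rho(\gamma)\bigr).
\end{align*}
The inductive bound on $\dim Z'$ completes the proof.

\section{The fundamental region}\label{s:fund}
Deleting the centre of $Q$ leaves a union of diagrams of type $A$. Therefore
\begin{equation}\label{e:pos}
(\zeta,\zeta)>0\quad\text{for all nonzero $\zeta\in\Z^I$ with $\zeta_0=0$.}
\end{equation}
We call $\beta$ \emph{isotropic} if $(\beta,\beta)=0$.

\begin{lemma}\label{l:index}
Let $\alpha\in F$ and $\alpha=\beta+\gamma$ with $\beta,\gamma>0$ and $(\beta,\gamma)\ge-1$. Then either $\alpha$ is isotropic and $\beta$ is proportional to $\alpha$, or else $(\alpha,\alpha)<0$, $(\beta,\gamma)=-1$, and one of $\beta,\gamma$ is isotropic.
\end{lemma}

\begin{proof}
The even integer $(\beta,\beta)=(\alpha,\beta)-(\beta,\gamma)$ is at most $1$, hence at most $0$. Likewise $(\gamma,\gamma)\le0$. So $\beta_0,\gamma_0>0$ by \eqref{e:pos}. For $\zeta=\gamma_0\beta-\beta_0\gamma$ we have
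\[
0\le(\zeta,\zeta)=\gamma_0^2(\beta,\beta)+\beta_0^2(\gamma,\gamma)-2\beta_0\gamma_0(\beta,\gamma),
\]
with equality only if $\zeta=0$. If $(\beta,\gamma)\ge0$, then all three terms vanish and $\zeta=0$, which gives the first alternative.

If $(\beta,\gamma)=-1$, then $(\alpha,\alpha)\le-2$. Were neither $\beta$ nor $\gamma$ isotropic, the right side would be at most $-2(\beta_0-\gamma_0)^2$. Then $\beta_0=\gamma_0$ and $\zeta=0$, so $\beta=\gamma$ and $(\beta,\gamma)$ is even, a contradiction.
\end{proof}

We recall two facts from \cite[Chapters 4 and 6]{Kacbook}. If the radical of the form of a connected graph contains a vector with all components positive, then the graph is extended Dynkin, and the radical is $\Z\delta$ for a vector $\delta$ with all components positive. If moreover $\delta_e=1$, then deleting $e$ leaves a Dynkin diagram with highest root $\delta-\epsilon_e$.

Suppose that $\beta>0$ is isotropic and $(\beta,\epsilon_v)\le0$ for all $v$. Then $(\beta,\epsilon_v)=0$ for all $v$ in the support $\Delta$ of $\beta$, which we regard as a full subquiver of $Q$. The restriction of $\beta$ to any component of $\Delta$ is isotropic, so that component contains $0$ by \eqref{e:pos}. Thus $\Delta$ is connected. It is therefore extended Dynkin, and $\beta$ is a multiple of its vector $\delta$.

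\begin{lemma}\label{l:normal}
If Proposition~\ref{p:fund}{\rm(ii)} is false, then it has a counterexample $(\lambda,\alpha,\beta)$ in which the support $\Delta$ of $\beta$ is extended Dynkin and one of the following holds.
\begin{itemize}
\item[(a)] $\alpha$ and $\beta$ are multiples of $\delta$. Here $p(\alpha)=1$.
\item[(b)] $\beta=\delta$ and $\alpha=m\delta+\epsilon_w$, where $w\notin\Delta$ is joined to $\Delta$ by a single arrow $w\to e$, and $\delta_e=1$. Here $p(\alpha)=m\ge1$.
\end{itemize}
\end{lemma}

\begin{proof}
Take a counterexample and put $\gamma=\alpha-\beta$. If $\alpha$ is isotropic, then Lemma~\ref{l:index} and the preceding paragraph give (a). So let $(\alpha,\alpha)<0$. Then $(\beta,\gamma)=-1$, and after interchanging $\beta$ and $\gamma$ we may assume that $\beta$ is isotropic. Keeping $\alpha$ fixed, choose such a pair $(\lambda,\beta)$ with $\sum_v\beta_v$ minimal.

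Suppose that $c=(\beta,\epsilon_v)>0$ for some $v$. Then $\beta_v>0$ and $\beta\ne\epsilon_v$, so $\beta-\epsilon_v>0$. Also
\[
(\beta-\epsilon_v,\gamma+\epsilon_v)=2c-3-(\alpha,\epsilon_v)\ge-1 .
\]
Lemma~\ref{l:index} forces equality, so $c=1$ and $(\alpha,\epsilon_v)=0$. Thus $s_v$ fixes $\alpha$ and sends $\beta$ to $\beta-\epsilon_v$. There is a simple $\Pi^{\lambda'}$-module of dimension $\alpha$, by Lemma~\ref{l:reflect} if $\lambda_v\ne0$, and because $\lambda'=\lambda$ otherwise. So $(\lambda',s_v(\beta))$ contradicts minimality. Hence $(\beta,\epsilon_v)\le0$ for all $v$, the support $\Delta$ is extended Dynkin, and $\beta$ is a multiple of $\delta$.

Now $1=-(\alpha,\beta)=\sum\beta_e\alpha_w$, summed over the edges joining a vertex $e\in\Delta$ to a vertex $w\notin\Delta$. So exactly one such edge has $\alpha_w\ne0$, and for it $\beta_e=\alpha_w=1$. In particular $\beta=\delta$. As $0\in\Delta$, we have $w=[i,j]$ and $e=[i,j-1]$ for some $i,j$.

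Put $\alpha_{[i,d_i]}=0$. Since $\alpha\in F$, the sequence $\alpha_{[i,0]},\dots,\alpha_{[i,d_i]}$ is convex. It ends with zero, so it decreases strictly as long as it is positive, and $\alpha_{[i,j+1]}=0$. The support of $\alpha$, being connected, is therefore $\Delta\cup\{w\}$. With $m=\alpha_e$, we can write $\alpha=m\delta+\epsilon_w+\eta$, where $\eta$ is supported on the Dynkin diagram $\Delta\setminus\{e\}$.

A positive root $\theta$ of this Dynkin diagram satisfies $\theta\le\delta$ and $(\eta,\theta)=(\alpha,\theta)$. As $\alpha\in F$, it follows that $0\ge(\eta,\theta)\ge(\alpha,\delta)=-1$. Thus $|(\eta,\theta)|\le1$ for all its roots $\theta$. If $\eta\ne0$, write $\eta=\theta_1+\dots+\theta_q$ as a sum of as few of these roots as possible. Then all $(\theta_1,\theta_t)\ge0$, for otherwise $\theta_1+\theta_t$ would be a root or zero. This gives $(\eta,\theta_1)\ge2$, a contradiction. So $\eta=0$, and (b) holds.
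\end{proof}

\section{The extended Dynkin case}\label{s:affine}
Let $\Delta$ be an extended Dynkin quiver without oriented cycles. Its indecomposable representations include infinitely many families called \emph{homogeneous tubes}, with the following standard properties \cite[\S2.4 and \S3.6]{Ringel}.
\begin{itemize}
\item[(T1)] A homogeneous tube consists of indecomposables $T_1,T_2,\dots$, where $T_\ell$ has dimension $\ell\delta$, and $\Hom(T_\ell,T_{\ell'})\ne0$ for all $\ell,\ell'$.
\item[(T2)] In each dimension, only finitely many isomorphism classes of indecomposables lie outside the homogeneous tubes.
\item[(T3)] For $T$ in a homogeneous tube there are isomorphisms of functors
\[
\Hom(T,-)\cong D\Ext^1(-,T),\qquad \Hom(-,T)\cong D\Ext^1(T,-).
\]
\end{itemize}
The isomorphisms in (T3) are the Auslander--Reiten formulas, combined with $\tau T\cong T$.

\begin{proof}[Proof of Proposition \ref{p:fund}{\rm(i)}]
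By (L2) it suffices to find an indecomposable representation of $Q$ of dimension $\alpha$. We follow \cite{Kac}. If $\alpha$ is isotropic, it is a multiple of $\delta$ for an extended Dynkin subquiver, and (T1) applies. Otherwise Lemma~\ref{l:index} gives $(\beta,\gamma)<0$ whenever $\alpha=\beta+\gamma$ with $\beta,\gamma>0$. The decompositions of $K^\alpha$ into graded subspaces of dimensions $\beta$ and $\gamma$ form a variety of dimension $2\beta\cdot\gamma$. So the representations which split in this way form a set of dimension at most
\[
2\beta\cdot\gamma+\rho(\beta)+\rho(\gamma)=\rho(\alpha)+(\beta,\gamma)<\rho(\alpha).
\]
Finitely many such sets cannot cover $\Rep(Q,\alpha)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:fund}{\rm(ii)}]
Suppose there is a counterexample, and take it as in Lemma~\ref{l:normal}. We shall find a simple module $X$ of dimension $\alpha$, a module $M$ of dimension $\beta$, and a nonzero map $M\to X$ or $X\to M$. Such a map is surjective or injective respectively, which is impossible because $\beta<\alpha$.

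\emph{Choice of $X$.} We claim that the restrictions to $\Delta$ of the simple modules of dimension $\alpha$ fall into infinitely many isomorphism classes. Suppose not, and let $B$ be the image of $Z^s(\alpha)$ in $\Rep(Q,\alpha)$. In case (a), $B$ is a finite union of orbits. In case (b), an orbit is specified by one of finitely many representations of $\Delta$ together with a vector in $K^m$, which gives the arrow $w\to e$. By rescaling at $w$, this vector can be taken to be zero or to have a coordinate equal to $1$.

In either case some subvariety of dimension at most $p(\alpha)-1$ meets every orbit in $B$. So the union of the $d$-dimensional orbits in $B$ has dimension at most $d+p(\alpha)-1$. By (L1), the lifts of each of its points form a space of dimension $\rho(\alpha)-d$. Hence $\dim Z^s(\alpha)\le\rho(\alpha)+p(\alpha)-1$, contrary to \eqref{e:simples}. This proves the claim.

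By (T2) we can now choose $X\in Z^s(\alpha)$ whose restriction $x$ to $\Delta$ has a direct summand in a homogeneous tube. Let $T$ be the member of that tube of dimension $\beta$. By (T1), both $\Hom(T,x)$ and $\Hom(x,T)$ are nonzero. By (L2), $T$ has a lift $z$.

\emph{A trace identity.} From here on $\Phi$ and $H^-$ refer to $\Delta$. Let $y\in H^-(x,x)$ be given by the maps $X_{a^*}$ for $a\in\Delta$. In case (b), let $u:X_w\to X_e$ and $u^*:X_e\to X_w$ be the two remaining maps of $X$. In case (a), put $u=u^*=0$. The relations at the vertices of $\Delta$ say that
\[
\Phi(y)=\lambda-uu^*.
\]
For $f\in\Hom(T,x)$ and $g\in\Hom(x,T)$ we have $\tr(\Phi(y)fg)=0$ by \eqref{e:Phi}. Applying (L2) to $T$, we get
\[
\tr(u^*fgu)=\tr(\lambda fg)=\tr(\lambda gf)=0 .
\]
In case (b), $gu:X_w\to T_e$ and $u^*f:T_e\to X_w$ are maps between one-dimensional spaces, so one of them is zero. As $f$ and $g$ were arbitrary, \emph{either $u^*f=0$ for all $f$, or $gu=0$ for all $g$}. In case (a) this holds trivially.

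\emph{An eigenvector.} Suppose that $u^*f=0$ for all $f\in\Hom(T,x)$. Then
\[
\Phi(yf-fz)=(\lambda-uu^*)f-f\lambda=0,
\]
so by \eqref{e:Phi} the rule $f\mapsto yf-fz$ is a linear map $\Hom(T,x)\to D\Ext^1(x,T)$. By (T3) and Yoneda's lemma, there is $\omega\in D\Ext^1(T,T)\subseteq H^-(T,T)$ such that $f\mapsto f\omega$ is an isomorphism between the same two nonzero spaces. Since $K$ is algebraically closed, there are $f\ne0$ and $c\in K$ with
\[
yf-fz=c\,f\omega .
\]
As $\Phi(\omega)=0$, the pair $M=(T,z+c\omega)$, extended by zero outside $\Delta$, is a $\Pi^\lambda$-module of dimension $\beta$. The equations $yf=f(z+c\omega)$ and $u^*f=0$ say that $f$ is a homomorphism $M\to X$.

Suppose instead that $gu=0$ for all $g\in\Hom(x,T)$. Then $\Phi(gy-zg)=0$, so $g\mapsto gy-zg$ maps $\Hom(x,T)$ to $D\Ext^1(T,x)$. By (T3) there is an isomorphism $g\mapsto\omega'g$ between these spaces, with $\omega'\in D\Ext^1(T,T)$. Hence $gy=(z+c\omega')g$ for some $g\ne0$ and $c\in K$. Together with $gu=0$, this says that $g$ is a homomorphism from $X$ to $M=(T,z+c\omega')$.

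In both cases we have the required contradiction.
\end{proof}

\end{document}
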